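\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title[Quadratic entry loci and matrix factorizations]{Varieties with quadratic entry locus\\ and matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We give an elementary proof of Russo's Divisibility Theorem for manifolds with quadratic entry locus, including its description of the iterated varieties of lines.

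Let $X\subset\p^N$ be a smooth complex projective variety of dimension $n$, with secant variety $SX$ and secant defect $\delta=2n+1-\dim(SX)$. It is an {\it $LQEL$-manifold of type $\delta$} if two general points of $X$ lie on a $\delta$-dimensional quadric contained in $X$. For $\delta\geq3$, the theorem \cite[Theorem 2.8]{Russo} makes two assertions. The first is that one can pass $r_X=[\frac{\delta-1}{2}]$ times to the variety of lines through a general point, each time obtaining a manifold with quadratic entry locus, lowering $\delta$ by two and halving $n-\delta$. The second is the {\it Divisibility Property}: $2^{r_X}$ divides $n-\delta$. It accounts for the dimensions $2,4,8,16$ of Zak's Severi varieties \cite{Zak}, and it is the basis of the classification results in \cite{Russo}.

We know of three earlier proofs of the Divisibility Property. Russo deduces it from the first assertion, which he obtains from the deformation theory of conics and lines, tangential projections and the computation of $\Pic(X)$. Nash \cite{Nash1} deduces it from the structure of the topological $K$-ring of a quadric, which he computes from Hodgkin's theorem and the representation rings of spin groups. In \cite{Nash2} he deduces it from a Clifford module which Landsberg \cite[\S 6]{Landsberg} had constructed, using moving frames, from the second fundamental form at one point. This third proof assumes that $SX\neq\p^N$ and that the general tangential projection of $X$ has generically finite Gauss map. Neither of Nash's proofs addresses the first assertion.

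The argument below is closest to that of Landsberg and Nash, and our maps $A_v$ are essentially those of \cite[(6.19)]{Landsberg}. The new step is to work at two points. In an affine chart, the quadric through $x$ and $y$ is parametrized by
\[z=x+v+q(v)\,y,\]
where $q$ is a quadratic form in $\delta$ variables. We differentiate this formula once in $x$ and once in $y$. Each derivative describes the normal space to the quadric in $X$ at $z$, and comparing them gives
\[A_vB_v=q(v)\Id\]
for two square matrices of size $n-\delta$ which are linear in $v$ (Theorem \ref{factorization}). A few lines of linear algebra then give the Divisibility Property (Corollary \ref{divisibility}). The only general theorem used is generic smoothness. No deformation theory, topology or representation theory is needed, and there is no additional hypothesis on $X$.

The same matrices give the first assertion. In Section \ref{lines} they replace the deformation theory of conics and the tangential projections of \cite{Russo}, and we need only add the textbook fact that the lines through a general point are unobstructed. The complete statement is Theorem \ref{main}. No result of \cite{Russo,Nash1,Nash2,Landsberg} is assumed.

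\section{Definitions and preliminary results}\label{prel}

The ground field is $\C$. Throughout, $X\subsetneq\p^N=\p(V)$ is a smooth, irreducible, non-degenerate projective variety of dimension $n\geq 1$, and $H$ is its hyperplane class. The {\it secant variety} $SX$ is the closure of the union of the lines $\langle x,y\rangle$ joining distinct points of $X$, and $\delta=\delta(X)=2n+1-\dim(SX)$. Since $X$ is not linear, $SX\neq X$. The {\it entry locus} of $p\in SX\setminus X$ is the closure of the set of $x\in X$ such that $p\in\langle x,y\rangle$ for some $y\in X$, $y\neq x$. A {\it quadric of dimension $\delta$} is a hypersurface of degree two in a linear subspace $\p^{\delta+1}\subseteq\p^N$.

\begin{Definition}[{\cite[Definition 1.1]{Russo}}]
$X$ is an {\it $LQEL$-manifold of type $\delta$} if two general points of $X$ lie on a quadric of dimension $\delta=\delta(X)$ contained in $X$. It is a {\it $QEL$-manifold of type $\delta$} if the entry locus of a general point of $SX$ is such a quadric.
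\end{Definition}

Every $QEL$-manifold is an $LQEL$-manifold. Smoothness of the quadrics is often made part of the definition. It is in fact automatic, see \cite[pp.\ 964--966]{FR}, and we include a proof.

\begin{Lemma}\label{smooth}
If $\delta\geq1$ and $x,y\in X$ are general, then every quadric $Q\subseteq X$ of dimension $\delta$ through $x$ and $y$ is smooth.
\end{Lemma}

\begin{proof}
The closure $Z\subset X\times X\times\mathbb G(1,N)$ of the set of triples $(a,b,\langle a,b\rangle)$, $a\neq b$, is the blow-up of the diagonal of $X\times X$. Hence the $\p^1$-bundle
$S=\{(a,b,\ell,p):(a,b,\ell)\in Z,\ p\in\ell\}$ is smooth. By generic smoothness, the fibre $S_p$ of $S\to SX$ over a general $p\in\langle x,y\rangle$ is smooth of pure dimension $\delta$. Also $p\notin X$.

The line $\langle x,y\rangle$ meets $Q$ in exactly two points, so $Q$ is reduced. Let $\sigma$ be the involution of the double cover $Q\to\p^\delta$ given by projection from $p$. Then $z\mapsto(z,\sigma(z),\langle z,p\rangle,p)$ is a closed embedding of $Q$ in $S_p$. Being connected and of pure dimension $\delta$, the quadric $Q$ is a connected component of $S_p$.
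\end{proof}

Let $\widehat X\subset V\setminus\{0\}$ be the cone over $X$. We use the same letter for a non-zero vector and for the corresponding point of $\p(V)$. Let $T_x\subset V$ be the tangent space to $\widehat X$ at $x$. It has dimension $n+1$ and contains $x$. The differential at $(x,y)$ of the addition map $\widehat X\times\widehat X\to V$ has image $T_x+T_y$, so generic smoothness gives Terracini's Lemma in the form
\begin{equation}\label{terracini}
\dim(T_x\cap T_y)=\delta\qquad\text{for general }x,y\in X.
\end{equation}

The {\it second fundamental form} $\II_x:T_x\times T_x\to V/T_x$ is the Hessian of a local parametrization of $\widehat X$, taken modulo $T_x$. It is symmetric and bilinear, and it depends regularly on $x$. If $x(s)$ is a holomorphic arc in $\widehat X$ with $x(0)=x$, and $v(s)\in T_{x(s)}$ is holomorphic, then the chain rule gives
\begin{equation}\label{second}
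\II_x(v(0),x'(0))=v'(0)\bmod T_x.
\end{equation}
Taking $v(s)=x(s)$ shows that $\II_x$ descends to $T_x/\C x$. Taking $v(s)=x'(s)$ shows that $\II_x(x'(0),x'(0))=x''(0)\bmod T_x$. In particular $\II_x(a,a)=0$ if $a$ is the direction of a line through $x$ contained in $X$.

The following standard fact, see \cite[II.3]{Kollar} or \cite[Proposition 1.5]{Hwang}, is used only in Section \ref{lines}.

\begin{Proposition}\label{Yx}
For general $x\in X$, the lines on $X$ through $x$ form a smooth closed subscheme $Y_x\subseteq\p(T_x/\C x)=\p^{n-1}$, whose dimension at a line $\ell$ is $-K_X\cdot\ell-2$.
\end{Proposition}

\begin{proof}
Divide the variety of lines on $X$ into finitely many smooth strata. A general $x$ is a regular value of the evaluation map of the universal line over each stratum. So, for every line $\ell$ through $x$, the bundle $N_{\ell/X}$ is generated at $x$ by global sections, and is therefore a sum of line bundles of non-negative degree. Thus the obstruction space $H^1(N_{\ell/X}(-1))$ of $Y_x$ at $\ell$ vanishes, and the tangent space $H^0(N_{\ell/X}(-1))$ has dimension $\deg N_{\ell/X}=-K_X\cdot\ell-2$.
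\end{proof}

\section{Tangential properties of $LQEL$-manifolds}\label{tangential}

Let $X$ be an $LQEL$-manifold of type $\delta\geq1$. By Lemma \ref{smooth} and \eqref{terracini} there is a dense open set $\Omega\subset X\times X$, stable under exchange of the factors, such that for $(x,y)\in\Omega$ the points $x,y$ are distinct, $\langle x,y\rangle\not\subset X$, $\dim(T_x\cap T_y)=\delta$, and $x,y$ lie on a smooth quadric $Q\subseteq X$ of dimension $\delta$.

Fix vectors $x,y\in\widehat X$ representing such a pair, and let $\p(U)$ be the span of $Q$. For the quadratic form on $U$ defining $Q$, the vectors $x,y$ span a hyperbolic plane. Its orthogonal complement $L$ has dimension $\delta$ and is tangent to the cone over $Q$ at both $x$ and $y$. Therefore
\[L=T_x\cap T_y,\qquad U=\C x\oplus L\oplus\C y,\qquad Q=\{ax+v+by:\ ab=q(v)\},\]
where $q$ is a non-degenerate quadratic form on $L$. Choose complements $E$ and $F$, both of dimension $n-\delta$, such that
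\[T_x=\C x\oplus L\oplus E,\qquad T_y=\C y\oplus L\oplus F.\]
Then $T_x+T_y=U\oplus E\oplus F$, so we may regard $E\oplus F$ as a subspace of $V/U$.

For $v\in L$ the arc $x+sv+s^2q(v)y$ lies in $\widehat X$, whence
\begin{equation}\label{q}
\II_x(v,v)=2q(v)\,y\bmod T_x.
\end{equation}
As the vectors $x,y$ vary over $\Omega$, the spaces $L=T_x\cap T_y$ form a vector bundle. Since $y\notin T_x$, formula \eqref{q} shows that $q$ is determined by $x,y$ and depends regularly on them. We can therefore differentiate the parametrization of $Q$.

\begin{Theorem}\label{factorization}
There are linear maps $A_v:E\to F$ and $B_v:F\to E$, depending linearly on $v\in L$, with the following properties.
\begin{enumerate}
\item For $\xi\in E$ and $\eta\in F$,
\[\II_x(v,\xi)\equiv A_v\xi\bmod(T_x+\C y),\qquad \II_y(v,\eta)\equiv B_v\eta\bmod(T_y+\C x).\]
\item If $z=x+v+q(v)y$, the image of $T_z$ in $V/U$ is the graph $\{\xi+A_v\xi:\xi\in E\}$.
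\item $A_vB_v=q(v)\Id_F$ and $B_vA_v=q(v)\Id_E$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $v\in L$ and $\xi\in E$. Keep $y$ fixed, move $x$ along an arc $x(s)$ in $\widehat X$ with $x'(0)=\xi$, and extend $v$ to a section $v(s)\in T_{x(s)}\cap T_y$. Then $v'(0)$ lies in $T_y$, and we define $A_v\xi$ to be its component in $F$. The first congruence in (1) follows from \eqref{second}. Since $F$ injects into $V/(T_x+\C y)$, it shows that $A_v\xi$ is well defined and bilinear. Let $q_s$ be the form attached to $(x(s),y)$. The arc
\[x(s)+v(s)+q_s(v(s))\,y\]
lies in $\widehat X$ and starts at $z$. Differentiating it at $s=0$ gives
\begin{equation}\label{movex}
\xi+A_v\xi\in T_z+U.
\end{equation}

Now keep $x$ fixed, move $y$ with velocity $\eta\in F$, and extend $v$ to a section $v(s)\in T_x\cap T_{y(s)}$. Define $B_v\eta$ to be the component in $E$ of $v'(0)\in T_x$. As before, it satisfies (1) and is bilinear. Differentiating the arc $x+v(s)+q_s(v(s))\,y(s)$, where $q_s$ is now attached to $(x,y(s))$, gives
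\begin{equation}\label{movey}
B_v\eta+q(v)\eta\in T_z+U.
\end{equation}

The space $T_z\cap U$ contains the tangent space at $z$ to the cone over $Q$, of dimension $\delta+1$. So the image of $T_z$ in $V/U$ has dimension at most $n-\delta$, and by \eqref{movex} it equals the graph of $A_v$. This is (2). The vector \eqref{movey} lies on that graph, which means that $A_vB_v\eta=q(v)\eta$. Exchanging $x$ and $y$ leaves $q$ unchanged and gives the other identity in (3).
\end{proof}

\begin{Example}({\it Grassmannians of lines}) Let $X=\mathbb G(1,r)$, $r\geq4$, for which $\delta=4$. Write $\C^{r+1}=P\oplus P'\oplus W$, where the planes $P,P'$ correspond to $x,y$. Then $L\simeq\operatorname{Hom}(P,P')$, the point $z$ is the graph of $v:P\to P'$, and $q(v)=\det(v)$. Moreover $E=P\otimes W$, $F=P'\otimes W$, $A_v=v\otimes\Id_W$ and $B_v=\operatorname{adj}(v)\otimes\Id_W$. Here part (3) is Cramer's rule.
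\end{Example}

Part (3) says that $(A,B)$ is a matrix factorization of $q$, or equivalently that $E\oplus F$ is a graded Clifford module. The resulting restriction on the size is classical, see \cite{ABS,BEH}. We prove it by splitting off a hyperbolic plane, as in Kn\"orrer periodicity \cite{Knorrer}.

\begin{Lemma}\label{halving}
Let $q$ be a non-degenerate quadratic form on a vector space $L$ of dimension $\delta\geq1$, and let $E,F$ be vector spaces of dimension $m$. Suppose that $A_v:E\to F$ and $B_v:F\to E$ depend linearly on $v\in L$ and satisfy $A_vB_v=q(v)\Id_F$ and $B_vA_v=q(v)\Id_E$. Then $2^{[\frac{\delta-1}{2}]}$ divides $m$.
\end{Lemma}

\begin{proof}
We use induction on $\delta$. There is nothing to prove for $\delta\leq2$, so let $\delta\geq3$. With $\beta(u,w)=q(u+w)-q(u)-q(w)$, polarization gives
\[A_uB_w+A_wB_u=\beta(u,w)\Id_F,\qquad B_uA_w+B_wA_u=\beta(u,w)\Id_E.\]
Choose $e,f\in L$ with $q(e)=q(f)=0$ and $\beta(e,f)=1$, and put
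\[L'=\{e,f\}^\perp,\qquad E'=\ker A_e,\qquad F'=\ker B_e.\]
We have $B_eA_e=0$, and $\eta=A_eB_f\eta$ for $\eta\in F'$. So $F'$ is the image of $A_e$, and $\dim E'+\dim F'=m$. For $w\in L'$, the relations with $u=e$ give $A_w(E')\subseteq F'$ and $B_w(F')\subseteq E'$. Both maps are injective if $q(w)\neq0$, and such a $w$ exists because $\delta\geq3$. Hence $\dim E'=\dim F'=m/2$. Now apply the inductive hypothesis to $L',E',F'$.
\end{proof}

Theorem \ref{factorization} and Lemma \ref{halving} together give the Divisibility Property.

\begin{Corollary}\label{divisibility}
If $X$ is an $LQEL$-manifold of dimension $n$ and type $\delta\geq1$, then $2^{[\frac{\delta-1}{2}]}$ divides $n-\delta$.\qed
\end{Corollary}

\begin{Remark}
The argument extends to singular varieties. Suppose that two general points of an irreducible non-linear variety $X$ lie on a quadric $Q\subseteq X$ of dimension $\delta=\delta(X)$ and rank $\rho+2\geq3$. Then $q$ has rank $\rho$. The proof of Theorem \ref{factorization} applies for small $v$, since $z$ is then a smooth point of $X$, and (3) follows for all $v$ by homogeneity. Restricting to a complement of the radical of $q$, we find that $2^{[\frac{\rho-1}{2}]}$ divides $n-\delta$. One cannot replace $\rho$ by $\delta$: the cone over the Veronese surface with a line as vertex has $n=4$, $\delta=3$ and $\rho=1$.
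\end{Remark}

\section{Lines on $LQEL$-manifolds}\label{lines}

In this section $X$ is an $LQEL$-manifold of type $\delta\geq3$, and we keep the notation of Section~\ref{tangential}. We first read the canonical degree of lines from Theorem \ref{factorization}. The second half of the proof is the usual argument with chains of rational curves, cf.\ \cite[IV.3.13]{Kollar}.

\begin{Proposition}\label{degree}
Every line $\ell\subset X$ through a general point $x$ satisfies $-K_X\cdot\ell=\frac{n+\delta}{2}$.
\end{Proposition}

\begin{proof}
Put $D=2K_X+(n+\delta)H$, and let $(x,y)$ be any pair in $\Omega$. Choose $v\in L$ with $q(v)=1$, so that $A_v$ is invertible. Let $C\subset Q$ be the conic of the points $z=s^2x+stv+t^2y$, $(s:t)\in\p^1$. The image of $T_z$ in $V/U$ is
\[\{s\xi+tA_v\xi:\xi\in E\},\]
by Theorem \ref{factorization}(2) if $s\neq0$, and because $A_v(E)=F$ if $s=0$. The fibre of $N_{Q/X}(-H)$ at $z$ is the quotient of $T_z$ by the tangent space to the cone over $Q$. It has dimension $n-\delta$, so it maps isomorphically onto this image. Hence $N_{Q/X}(-H)|_C\simeq\O_{\p^1}(-1)^{n-\delta}$. As $H\cdot C=2$, we get
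\[-K_X\cdot C=-K_Q\cdot C+\deg(N_{Q/X}|_C)=2\delta+(n-\delta),\]
that is, $D\cdot C=0$. Since $\delta\geq3$ we have $\Pic(Q)=\mathbb ZH$. Thus $D$ is trivial on the quadric of every pair in $\Omega$.

Now let $\ell$ be a line through $x$. For general $x'\in\ell$ the pair $(x',y)$ lies in $\Omega$. Any zero $e\in\p(T_{x'}\cap T_y)$ of its form $q$ is joined to $x'$ and to $y$ by lines of its quadric, and $D$ has degree zero on these lines. In the variety of such pairs $(x',e)$, choose an irreducible curve dominating $\ell$, and let $\Gamma$ be its smooth projective model. The points $x',e,y$ define morphisms $g_0,g_1,g_2:\Gamma\to X$, with $g_0(\Gamma)=\ell$ and $g_2$ constant.

For $i=0,1$, the lines joining $g_i$ to $g_{i+1}$ extend to a $\p^1$-bundle over $\Gamma$ which maps to $X$, and $g_i,g_{i+1}$ lift to sections. The pull-back of $D$ has degree zero on the fibres, so it comes from $\Pic(\Gamma)$ and has the same degree on both sections. Therefore $\deg g_0^*D=\deg g_1^*D=\deg g_2^*D=0$, and $D\cdot\ell=0$.
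\end{proof}

The next statement is \cite[Theorem 2.3(4)(d)]{Russo}. As in that paper, irreducibility comes from a dimension count and the entry locus is detected by $\II_x$. The facts needed about $\II_x$ now follow from the invertibility of $A_v$ and $B_v$.

\begin{Theorem}\label{step}
For general $x\in X$, the variety $Y_x\subset\p^{n-1}$ is a $QEL$-manifold of dimension $\frac{n+\delta}{2}-2$ and type $\delta-2$, and $SY_x=\p^{n-1}$.
\end{Theorem}

\begin{proof}
Let $(x,y)\in\Omega$ and identify $T_x/\C x$ with $L\oplus E$. The lines of $Q$ through $x$ form the smooth quadric $Q'=\{q=0\}\subset\p(L)$, of dimension $\delta-2$, and $Q'\subseteq Y_x$. By Propositions \ref{Yx} and \ref{degree}, $Y_x$ is smooth of pure dimension $d=\frac{n+\delta}{2}-2$. Since $2d\geq n-1$, any two of its components would meet. So $Y_x$ is irreducible.

Let $v\in L$ with $q(v)\neq0$. Then $v\notin Y_x$ by \eqref{q}, and we claim that the entry locus of $v$ with respect to $Y_x$ is $Q'$. It contains $Q'$, since the line joining $v$ to a general point of $Q'$ meets $Q'$ again. Conversely, suppose that $v=a+b$, where $a,b\in L\oplus E$ represent points of $Y_x$. Then
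\[\II_x(v,a-b)=\II_x(a,a)-\II_x(b,b)=0.\]
Write $a-b=w+\xi$ with $w\in L$ and $\xi\in E$. By polarizing \eqref{q}, $\II_x(v,w)$ is a multiple of $y$, so Theorem \ref{factorization}(1) gives $A_v\xi=0$. As $A_v$ is invertible, $\xi=0$. Hence $a,b\in L$, and $q(a)=q(b)=0$ by \eqref{q}. This proves the claim.

It remains to see that a general point of $\p^{n-1}$ is such a $v$. With $x$ fixed, the pairs $(y,v)$ with $(x,y)\in\Omega$, $v\in T_x\cap T_y$ and $q(v)\neq0$ form an open subset of a vector bundle. Consider the morphism $(y,v)\mapsto v$ from this set to $T_x/\C x$. Moving $v$ alone, we see that the image of its differential contains $L$. Moving $y$ as in the proof of Theorem \ref{factorization}, we see that modulo $L$ it contains $B_v(F)=E$. So the morphism is dominant.

Thus $SY_x=\p^{n-1}$, and in particular $Y_x$ is non-degenerate. Its secant defect is $2d+1-(n-1)=\delta-2$, and its general entry locus is a quadric of that dimension.
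\end{proof}

\begin{Definition}
Put $r_X=[\frac{\delta-1}{2}]$ and $X^0=X$. For $1\leq k\leq r_X$, let $X^k$ be the variety of lines on $X^{k-1}$ through a general point, embedded as in Proposition \ref{Yx}.
\end{Definition}

We can now state the Divisibility Theorem in full.

\begin{Theorem}[{\cite[Theorem 2.8]{Russo}}]\label{main}
Let $X\subset\p^N$ be an $LQEL$-manifold of dimension $n$ and type $\delta\geq3$.
\begin{enumerate}
\item For $1\leq k\leq r_X$, the variety $X^k$ is a $QEL$-manifold of type $\delta-2k$ whose secant variety fills its ambient space $\p^{N_k}$, where
\[N_k=\frac{n+(2^{k-1}-1)\delta}{2^{k-1}}-2k+1.\]
Moreover
\[\dim(X^k)=\frac{n+(2^k-1)\delta}{2^k}-2k,\qquad\codim(X^k)=\frac{n-\delta}{2^k}+1.\]
\item $n\equiv\delta\pmod{2^{r_X}}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (2) is Corollary \ref{divisibility}. For $k\leq r_X$ we have $\delta-2(k-1)\geq3$, so Theorem \ref{step} applies successively to $X^0,\ldots,X^{r_X-1}$. If $n_k$ and $\delta_k$ are the dimension and the type of $X^k$, it gives
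\[\delta_k=\delta_{k-1}-2,\qquad n_k-\delta_k=\tfrac12(n_{k-1}-\delta_{k-1}),\qquad N_k=n_{k-1}-1.\]
Hence $n_k=\frac{n-\delta}{2^k}+\delta-2k$, and the formulas in (1) follow.
\end{proof}

\begin{Remark}
The numerical applications in \cite[\S 3]{Russo} need only Corollary \ref{divisibility}. For instance, if $\delta=\frac n2$, then $2^{[\frac{\delta-1}{2}]}$ divides $\delta$. This forces $\delta\in\{1,2,4,8\}$, that is, $n\in\{2,4,8,16\}$. Severi varieties are $QEL$-manifolds of type $\frac n2$ by \cite[Chapter IV]{Zak}, so their possible dimensions follow.
\end{Remark}

\end{document}
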